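\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\burn}{\mathbf{A}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\calg}{\mathrm{CAlg}}
\newcommand{\ucom}{\mathrm{UCom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\RU}{\mathrm{RU}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cofib}{\mathrm{cofib}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\epi}{\underline{\pi}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorema}{Theorem A}
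\newtheorem*{theoremb}{Theorem B}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{construction}[equation]{Construction}

\begin{document}

\title{Realising \'etale $\pi_\ast^eR$-algebras by\\ ultra-commutative ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be an ultra-commutative global ring spectrum. Davies realised each \'etale, projective $\pi_\ast^eR$-algebra by a globally flat $\E_\infty$-global $R$-algebra $S$, and left open whether $S$ can be made ultra-commutative. We settle this for all ind-\'etale graded algebras, with no rationality, connectivity or projectivity hypothesis. The space of ultra-commutative $R$-algebra structures on $S$ is discrete, and its points are the extensions of the power operations of $R$ to the homotopy groups of $S$. Over the global sphere spectrum these extensions are described by automorphisms indexed by the finite simple groups. In particular, the ring of integers of a number field $F\neq\Q$, with its discriminant inverted, has uncountably many globally flat ultra-commutative realisations if $F/\Q$ is abelian, and none otherwise.
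\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\'Etale algebras pass from algebra to stable homotopy theory without loss. If $A$ is an $\E_\infty$-ring, then each \'etale $\pi_\ast A$-algebra is the homotopy of exactly one $\E_\infty$-$A$-algebra; see Baker--Richter \cite{br}, Lurie \cite[Section 7.5]{ha} and, in this generality, Hesselholt--Pstr\c{a}gowski \cite{hp}. In Schwede's global homotopy theory \cite{s} there is a stronger form of commutativity than $\E_\infty$, and with it a harder problem:

\begin{center}\emph{Which \'etale algebras over the homotopy of an ultra-commutative ring spectrum $R$ come from ultra-commutative $R$-algebras, and in how many ways?}\end{center}

To pin down the global homotopy type of a realisation, Davies \cite{d} calls an $R$-module $M$ \emph{globally flat} if the natural map $\pi_\ast^GR\otimes_{\pi_\ast^eR}\pi_\ast^eM\to\pi_\ast^GM$ is bijective for each compact Lie group $G$. The \'etale part of his main theorem reads as follows.

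\begin{theorem}[{Davies \cite[Theorem A]{d}}]\label{davies}
Suppose that $R$ is ultra-commutative and that $S_\ast$ is an \'etale $\pi_\ast^eR$-algebra which is projective as a module. Then $S_\ast$ is realised by a globally flat $\E_\infty$-global $R$-algebra $S$, and the space of choices for its $\E_\infty$-structure is contractible.
\end{theorem}

The question of an ultra-commutative structure on $S$ is raised in \cite[Section 7]{d}, where it is set aside for lack of an obstruction theory. Such a structure need not exist.

\begin{example}
The ring $A=\Z[1/6,\sqrt[3]{2}]$ is \'etale and free over $\Z[1/6]$. A globally flat ultra-commutative lift of $A$ to $\sph[1/6]$ would have a power operation $P^5\colon A\to\burn(\Sigma_5)\otimes A$, where $\burn$ denotes the Burnside ring. Counting the fixed points of a $5$-cycle turns $P^5$ into a ring endomorphism of $A$ which lifts the Frobenius of $A/5$. There is no such endomorphism.
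\end{example}

We show that power operations are the only obstruction, and also the only invariant. Write $\nu_m$ for the permutation representation of $\Sigma_m$ on $\C^m$. A \emph{power structure} on $S_\ast$ is a family of maps
\[P^m\colon S_{2n}\longrightarrow\big(\pi^{\Sigma_m}_{n\nu_m+\ast}R\otimes_{\pi_\ast^eR}S_\ast\big)_0,\qquad m\geq0,\ n\in\Z,\]
which extends the power operations of $R$ and obeys their usual identities; see Definition~\ref{powerstructure}. This is a purely algebraic notion, and it involves only finite groups. The next statement collects Proposition~\ref{einfty}, Theorem~\ref{main}, and Corollaries~\ref{classification}--\ref{ginfty}.

\begin{theorema}
Let $R$ be an ultra-commutative ring spectrum and $\eta_\ast\colon\pi_\ast^eR\to S_\ast$ an ind-\'etale map of graded commutative rings. Let $S$ be the globally flat $\E_\infty$-global $R$-algebra realising $S_\ast$, which exists and is unique.
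\begin{enumerate}
\item The space of ultra-commutative $R$-algebra structures on $S$ is discrete. Taking power operations identifies it with the set of power structures on $S_\ast$.
\item Let $S_P$ be the realisation of a power structure $P$, and let $B$ be any ultra-commutative $R$-algebra. Then $\Map_{\ucom_R}(S_P,B)$ is the discrete set of $\pi_\ast^eR$-algebra maps $S_\ast\to\pi_\ast^eB$ which commute with the power operations.
\item If $\eta_\ast$ is the base change of an ind-\'etale map $\pi_0^eR\to S_0$, then power structures are the same as global power functor structures on $\epi_0R\otimes_{\pi_0^eR}S_0$ extending that of $\epi_0R$.
\item The algebra $S$ admits an ultra-commutative $R$-algebra structure if and only if it admits a $\G_\infty$-$R$-algebra structure.
\end{enumerate}
\end{theorema}

Over the sphere spectrum the algebra can be solved completely. For an ind-\'etale $\Z$-algebra $A$, write $\sph_A$ for the globally flat $\E_\infty$-global ring spectrum realising $\pi_\ast^e\sph\otimes A$. The following is proved as Theorem~\ref{sphere} and Corollary~\ref{numberfields}.

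\begin{theoremb}
Let $A$ be an integral domain which is ind-\'etale over $\Z$.
\begin{enumerate}
\item Ultra-commutative structures on $\sph_A$ correspond to families $(\sigma_T)$ of commuting automorphisms of $A$, indexed by the isomorphism classes of finite simple groups $T$, such that $\sigma_{C_p}$ lifts the Frobenius of $A/p$ for each prime $p$.
\item Let $A=\mathcal{O}_F[1/N]$, where $F$ is a number field and $N\geq1$ is divisible by its discriminant. Then $\sph_A$ has an ultra-commutative structure if and only if $F/\Q$ is an abelian Galois extension. If so, and $F\neq\Q$, there are continuum many pairwise inequivalent ones.
\end{enumerate}
\end{theoremb}

Theorem A replaces the \'etale and the rational assertions of \cite[Theorem A]{d}; we add nothing to its first assertion, on projective algebras which are not \'etale. The rational assertion says that $S$ has a $\G_\infty$-structure whenever $S_0$ is a $\Q$-algebra. For $\G_\infty$-$R$-algebras in the usual unital sense this needs a further hypothesis, even in the \'etale case; see Example~\ref{counterexample}.

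The closest results known to us are the following. The $\E_\infty$-algebra $S$ in Theorem A is a formal consequence of \cite{hp}, and we claim no novelty for it; the recent rigidity theorems of Li \cite{li} and Liang \cite{liang} likewise concern algebras without norms. Stahlhauer \cite{st} identifies $\G_\infty$-structures on global Moore spectra of countable torsion-free rings with global power functor structures. This is the homotopy category analogue of part 3 of Theorem A for $R=\sph$. Balderrama--Davies--Linskens \cite{bdl} give an algebraic model for \emph{rational} ultra-commutative rings on finite groups, from which the case of $\Q$-algebras in Theorem B can be read off for finite groups. Schwede \cite{s26} develops ultra-commutative localisations, and proves a bimonadicity theorem on which we rely. Naumann--Pol--Ramzi \cite{npr} study norms on separable algebras in compact $G$-spectra for a fixed finite group $G$, and find additional examples when $G$ is not solvable. Finally, Proposition~\ref{idempotents} is a global form of an idea of Hill--Hopkins \cite{hh}, and the passage from Frobenius lifts to abelian extensions is taken from the theory of $\Lambda$-rings, as in Borger--de Smit \cite{bds}.

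\subsection*{Outline}
We avoid obstruction theory, and obtain $S_P$ as a quotient of the free ultra-commutative $R$-algebra $D$ on $S$. Elements of $S_\ast$ have two kinds of powers in $D$: the topological ones, and those prescribed by $P$. As $S_\ast$ is ind-\'etale, the two can be made equal by killing idempotents, and the work lies in showing that the quotient is $S$ again.

Background is collected in \S\ref{background}. The $\E_\infty$-algebra $S$ is built in \S\ref{sectioneinfty}, and power structures are defined in \S\ref{sectionpower}. In \S\ref{sectiongeometric} we compute the geometric fixed points of $D$, and in \S\ref{sectionidempotents} we compare two ways of killing idempotents. Theorem A is proved in \S\ref{sectionmain} and Theorem B in \S\ref{sectionexamples}.

\subsection*{Conventions}
\subsubsection*{Algebraic}
Graded commutative rings obey the Koszul sign rule, and their homomorphisms preserve degrees. \'Etale maps of such rings are meant as in \cite{hp}, and an \emph{ind-\'etale} algebra is a filtered colimit of \'etale ones. The subscript $\ev$ denotes the subring of even degrees. We abbreviate $R_\ast=\pi_\ast^eR$.

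\subsubsection*{Global homotopical}
We use the global family of all compact Lie groups, and work with $\infty$-categories. Orthogonal spectra and commutative orthogonal ring spectra, with the global equivalences inverted, give $\Sp^\gl$ and $\ucom$. An \emph{$\E_\infty$-global ring spectrum} is an object of $\calg^\gl=\calg(\Sp^\gl)$. The subscript $R$ denotes objects under $R$. The \emph{space of ultra-commutative $R$-algebra structures} on $S$ is the fibre of $\ucom_R\to\calg_R^\gl$ over $S$.


\section{Background in global homotopy theory}\label{background}

The facts in this section come from \cite{s}; for their $\infty$-categorical form see \cite{lnp} and the appendices of \cite{s26}.

For a compact Lie group $G$, the underlying $G$-spectrum functor $Y\mapsto Y_G$ from $\Sp^\gl$ to $\Sp^G$ is symmetric monoidal and preserves limits and colimits. Write $\ell_G$ for its left adjoint; the functor $L=\ell_e$ is symmetric monoidal. The geometric fixed point functors $\Phi^G\colon\Sp^\gl\to\Sp$ are symmetric monoidal, preserve colimits, and jointly detect equivalences. For a virtual $G$-representation $\alpha$ we put
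\[\pi_\alpha^GY=[\sph^\alpha,Y_G]=[\ell_G\sph^\alpha,Y],\]
and call the unit $\sph^\alpha\to(\ell_G\sph^\alpha)_G$ the \emph{tautological class}.

The $\infty$-category $\ucom$ has all limits and colimits, by \cite[Theorem 5.4.3]{s}.

\begin{theorem}[{Schwede \cite[Appendix B]{s26}}]\label{bimonadic}
The forgetful functor $u\colon\ucom\to\calg^\gl$ is monadic and comonadic. In particular, it has both adjoints and preserves limits and colimits.
\end{theorem}

We often omit $u$ from the notation. The free functor $\PP\colon\Sp^\gl\to\ucom$ is modelled on positive flat orthogonal spectra by $\bigoplus_m\PP^mM$, where $\PP^mM=M^{\wedge m}/\Sigma_m$. Let $K$ be finite, $V\neq0$ a faithful $K$-representation, and $A$ a based $K$-CW-complex. Then $\ell_K(\sph^{-V}\otimes\Sigma^\infty A)$ is modelled by the semifree orthogonal spectrum $F_{K,V}A$, and $\PP^mF_{K,V}A\cong F_{\Sigma_m\wr K,V^m}A^{\wedge m}$. Hence
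\begin{equation}\label{powersofspheres}
\PP^m(\ell_K\sph^\alpha)\simeq\ell_{\Sigma_m\wr K}\sph^{\alpha^m},
\end{equation}
where $\alpha^m$ is the direct sum of $m$ copies of $\alpha$ with the action of the wreath product.

To avoid signs, we grade by \emph{unitary} representations. Any two isomorphisms between two unitary $K$-representations are homotopic through isomorphisms. So $\pi_\alpha^KY$ depends, up to canonical isomorphism, only on the class of $\alpha$ in the complex representation ring $\RU(K)$. For $B\in\calg^\gl$ these groups form a commutative $\RU(K)$-graded ring $\pi_\star^KB$. Note that $\pi_\star^eB=\pi_\ev^eB$.

\begin{construction}\label{poweroperations}
Let $B$ be ultra-commutative and $K$ finite. A class $y\in\pi_\alpha^KB$ extends to a map $\PP(\ell_K\sph^\alpha)\to B$. Its restriction to the summand (\ref{powersofspheres}) is the \emph{power operation} $P^m(y)\in\pi_{\alpha^m}^{\Sigma_m\wr K}B$. Writing $\times$ for external products, and $\res$ and $\tr$ for restriction and transfer between $\Sigma_{i+j}\wr K$ and $(\Sigma_i\wr K)\times(\Sigma_j\wr K)$, we have:
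\begin{enumerate}
\item[(P1)] $P^0(y)=1$, $P^1(y)=y$, $P^m(1)=1$, and $P^m(yy')=P^m(y)P^m(y')$.
\item[(P2)] $\res\, P^{i+j}(y)=P^i(y)\times P^j(y)$, and $P^m(y+y')=\sum_{i+j=m}\tr(P^i(y)\times P^j(y'))$ if $y$ and $y'$ have the same degree.
\item[(P3)] $P^m(f^\ast y)=(\Sigma_m\wr f)^\ast P^m(y)$ for each homomorphism $f$, and $P^m(\tr_H^Ky)=\tr_{\Sigma_m\wr H}^{\Sigma_m\wr K}P^m(y)$.
\item[(P4)] $P^k(P^m(y))=\Psi^\ast P^{km}(y)$, where $\Psi\colon\Sigma_k\wr(\Sigma_m\wr K)\to\Sigma_{km}\wr K$ is the standard embedding.
\end{enumerate}
In degree zero this is \cite[Theorem 5.1.11]{s}, and the degree plays no part in the proof. Indeed, $P^m$ takes the $m$th smash power of a representative and then multiplies, so the identities without sums or transfers hold on representatives. Sums and transfers are given by precomposition with the Thom--Pontryagin collapse map of a finite $K$-set $X$, namely $\{1,2\}$ or $K/H$. The $m$th smash power of this map is the collapse map of $X^m$, and decomposing $X^m$ into orbits gives the other two identities.
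\end{construction}


\section{Realising algebra with $\E_\infty$-global ring spectra}\label{sectioneinfty}

Our nonequivariant input is the following.

\begin{theorem}[{Hesselholt--Pstr\c{a}gowski \cite[Theorems 1.9 and 1.10]{hp}}]\label{hp}
An \'etale map $A_\ast\to B_\ast$ of graded commutative rings is flat and \emph{even}, meaning that $A_\ast\otimes_{A_\ev}B_\ev\cong B_\ast$. For an $\E_\infty$-ring $A$, the functor $\pi_\ast$ is an equivalence from the $\E_\infty$-$A$-algebras with \'etale homotopy to the \'etale $\pi_\ast A$-algebras.
\end{theorem}

From here to the end of \S\ref{sectionmain}, fix an ultra-commutative ring spectrum $R$ and an ind-\'etale map $\eta_\ast\colon R_\ast\to S_\ast$. It is flat and even, as both properties pass to filtered colimits.

\begin{prop}\label{einfty}
There is a globally flat $S\in\calg_R^\gl$ with $\pi_\ast^eS\cong S_\ast$ and the following properties.
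\begin{enumerate}
\item For each finite group $K$, we have $\pi_\star^KS\cong\pi_\star^KR\otimes_{R_\ev}S_\ev$.
\item For each $B\in\calg_R^\gl$, the space $\Map_{\calg_R^\gl}(S,B)$ is discrete and equal to
\[\Hom_{R_\ast}(S_\ast,\pi_\ast^eB)=\Hom_{R_\ev}(S_\ev,\pi_\ev^eB).\]
\end{enumerate}
Any globally flat realisation of $S_\ast$ in $\calg^\gl_R$ is uniquely equivalent to $S$.
\end{prop}

\begin{proof}
Write $S_\ast$ as a filtered colimit of \'etale algebras, lift the diagram to $R_e$-algebras $S^i$ by Theorem~\ref{hp}, and let $S'$ be the colimit. For an $\E_\infty$-$R_e$-algebra $E$, flatness shows that $E\otimes_{R_e}S^i$ has homotopy $\pi_\ast E\otimes_{R_\ast}\pi_\ast S^i$, which is \'etale over $\pi_\ast E$. Theorem~\ref{hp} over $E$ gives
\[\Map_{R_e}(S^i,E)\simeq\Map_E(E\otimes_{R_e}S^i,E)\simeq\Hom_{R_\ast}(\pi_\ast S^i,\pi_\ast E).\]
Put $S=R\otimes_{LR_e}LS'$. Part 2 follows by passing to the limit, adjunction, and evenness.

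Let $\alpha$ be a virtual representation of a compact Lie group $G$. The functor sending an $R_e$-module $M$ to the spectrum of maps $\ell_G\sph^\alpha\to R\otimes_{LR_e}LM$ preserves colimits. It is therefore the tensor product over $R_e$ with its value at $R_e$. As $S_\ast$ is flat, we obtain $\pi_{\alpha+\ast}^GS\cong\pi_{\alpha+\ast}^GR\otimes_{R_\ast}S_\ast$. This gives global flatness and, by evenness, part 1. Uniqueness follows from part 2, since a map of globally flat modules which is bijective on $\pi_\ast^e$ is a global equivalence.
\end{proof}

\begin{lemma}\label{separable}
The kernel of the multiplication $S_\ev\otimes_{R_\ev}S_\ev\to S_\ev$ is generated by idempotents of degree zero.
\end{lemma}

\begin{proof}
By passing to filtered colimits, assume that $\eta_\ast$ is \'etale. The map $S_\ast\otimes_{R_\ast}S_\ast\to S_\ast$ is then \'etale, so flat, and it is surjective with finitely generated kernel. A finitely presented flat graded module is projective, so the kernel is generated by an idempotent of degree zero. Now take even parts.
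\end{proof}


\section{Power structures}\label{sectionpower}

Power operations are not additive, but together they form a ring homomorphism into a ring of exponential sequences. We use the construction of \cite[Section 5.2]{s}, keeping track of degrees.

By a \emph{graded Green functor} $B$ we mean commutative $\RU(K)$-graded rings $B(K)$ for all finite groups $K$, with restrictions $B(K)_\alpha\to B(K')_{f^\ast\alpha}$ and transfers $B(H)_{\res\,\alpha}\to B(K)_\alpha$, which satisfy the axioms of a global Green functor in each degree. Our examples are $\epi_\star B$ for $B\in\calg^\gl$, and its quotients by systems of graded ideals closed under restrictions and transfers.

\begin{construction}
For $\alpha\in\RU(K)$, let $\exp(B;K)_\alpha$ be the set of sequences $x=(x_m)_{m\geq0}$ with
\[x_m\in B(\Sigma_m\wr K)_{\alpha^m},\qquad x_0=1,\qquad\res\,x_{i+j}=x_i\times x_j.\]
Products are formed termwise. The sum of two sequences of the same degree has $m$th term $\sum_{i+j=m}\tr(x_i\times y_j)$. This makes $\exp(B;K)$ a commutative $\RU(K)$-graded ring, with zero $(1,0,0,\ldots)$ and unit $(1,1,1,\ldots)$. It is functorial in $B$, and contravariant in $K$ by termwise restriction. The verification in \cite[Section 5.2]{s} uses only the Green functor axioms, and every formula in it is homogeneous.

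For $B\in\calg^\gl$ we write $\exp(B;K)$ for $\exp(\epi_\star B;K)$, and we omit $K$ when it is trivial. If $B$ is ultra-commutative, then (P1) and (P2) say that the \emph{total power operation}
\[P_B=(P^m)_{m\geq0}\colon\pi_\star^KB\longrightarrow\exp(B;K)\]
is a ring homomorphism.
\end{construction}

Let $P\colon S_\ev\to\exp(S)$ be a ring homomorphism which extends $P_R$, in the sense that its restriction to $R_\ev$ is $R_\ev\to\exp(R)\to\exp(S)$. By Proposition~\ref{einfty}(1), for each finite $K$ there is a unique ring homomorphism
\begin{equation}\label{extension}
P\colon\pi_\star^KS=\pi_\star^KR\otimes_{R_\ev}S_\ev\longrightarrow\exp(S;K)
\end{equation}
given by $P_R$ on the first factor, and on the second by $P$ followed by restriction along $K\to e$. Write $P^m$ for its $m$th term.

\begin{mydef}\label{powerstructure}
A \emph{power structure} on $S_\ast$ is a ring homomorphism $P\colon S_\ev\to\exp(S)$ extending $P_R$ such that $P^1$ is the identity and, for all homogeneous $s\in S_\ev$,
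\begin{equation}\label{plethysm}
P^k(P^m(s))=\Psi^\ast P^{km}(s)\quad\text{in }\pi_\star^{\Sigma_k\wr\Sigma_m}S\qquad(k,m\geq1).
\end{equation}
\end{mydef}

An ultra-commutative $R$-algebra structure on $S$ yields a power structure, by (P1)--(P4). If $B$ is an ultra-commutative $R$-algebra, then an $R_\ast$-algebra map $f\colon S_\ast\to\pi_\ast^eB$ induces a map $\epi_\star S\to\epi_\star B$. We say that $f$ \emph{commutes with the power operations} if $P_B\circ f=\exp(f)\circ P$ on $S_\ev$.


\section{Geometric fixed points of free algebras}\label{sectiongeometric}

Throughout this section $G$ is a compact Lie group. For a spectrum $E$ and a finite group $W$, write $E^{BW}$ for the spectrum of maps from $\Sigma^\infty_+BW$ to $E$.

\begin{construction}\label{phi}
Let $\gamma\colon G\to K$ be a continuous homomorphism to a finite group, and let $W_\gamma$ be the centraliser of its image. Then $\gamma$ extends to $\bar\gamma\colon G\times W_\gamma\to K$. Given a $K$-spectrum $Z$, a global spectrum $Y$ and a map $y\colon Z\to Y_K$, form the composite
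\[\bar\gamma^\ast Z\longrightarrow\bar\gamma^\ast(Y_K)\longrightarrow Y_{G\times W_\gamma}\]
and apply $\Phi^G\colon\Sp^{G\times W_\gamma}\to\mathrm{Fun}(BW_\gamma,\Sp)$. The canonical map from the inflation of $Y_G$ to $Y_{G\times W_\gamma}$ is an equivalence of underlying $G$-spectra. This trivialises the action on $\Phi^GY$, and we obtain
\[\varphi_\gamma(y)\colon(\Phi^G\bar\gamma^\ast Z)_{hW_\gamma}\longrightarrow\Phi^GY.\]
The construction is additive in $y$ and natural in $Y$ and $Z$. All functors and transformations used are monoidal, so $\varphi_\gamma$ takes products to cup products when $Y$ is a ring. If $\gamma(G)$ has no fixed point on $K/H$, then $\varphi_\gamma$ kills transfers from $H$, because these factor through $\Sigma^\infty_+K/H\otimes Z$.
\end{construction}

\begin{lemma}\label{splitting}
Applied to the unit $Z\to(\ell_KZ)_K$, the maps $\varphi_\gamma$ give a natural equivalence
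\[\bigoplus_{[\gamma]}(\Phi^G\bar\gamma^\ast Z)_{hW_\gamma}\simeq\Phi^G\ell_KZ,\]
where the sum is over conjugacy classes of homomorphisms $G\to K$.
\end{lemma}

\begin{proof}
Both sides preserve colimits in $Z$, so we may take $Z=\Sigma^\infty_+K/H$. Then $\ell_KZ$ is the suspension spectrum of the orthogonal space $\mathbf{L}(V,-)\times_KK/H$, where $V$ is faithful and $\mathbf{L}$ denotes linear isometric embeddings. So $\Phi^G\ell_KZ$ is the suspension spectrum of the $G$-fixed points of its value at a complete $G$-universe $\mathcal{U}$. As $K$ acts freely on $\mathbf{L}(V,\mathcal{U})$, these fixed points are
\[\coprod_{[\gamma]}\mathbf{L}^G(\gamma^\ast V,\mathcal{U})\times_{W_\gamma}(K/H)^{\gamma(G)};\]
see \cite[Proposition B.17]{s}. Each $\mathbf{L}^G(\gamma^\ast V,\mathcal{U})$ is a contractible free $W_\gamma$-space. The unit is induced by $z\mapsto[\mathrm{id}_V,z]$, so $\varphi_\gamma$ is the inclusion of the summand indexed by $\gamma$.
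\end{proof}

Conjugacy classes of homomorphisms $\gamma\colon G\to\Sigma_m$ are isomorphism classes of $G$-sets $Y$ with $m$ elements, and $W_\gamma$ is the automorphism group $W_Y$. We write $\varphi_Y$ for $\varphi_\gamma$. The letter $X$ will always range over isomorphism classes of \emph{transitive} finite $G$-sets. For such an $X$, the fixed points $(\gamma^\ast\nu_m)^G$ are a line with trivial $W_X$-action. So for $B\in\calg^\gl$ we obtain a map
\[\varphi_X\colon\exp(B)\longrightarrow\pi_\ev\big((\Phi^GB)^{BW_X}\big),\qquad x\longmapsto\varphi_X(x_{|X|}).\]
It is a ring homomorphism, because transitivity makes $\varphi_X$ kill transfers from $\Sigma_i\times\Sigma_j$ for $i,j>0$. For finite $G$ and ultra-commutative $B$, the composites $\varphi_X\circ P_B$ refine the effect on homotopy of the geometric norms of \cite{bdl}.

For $d\in\Z$ put $\Theta(d)=\Phi^G\PP(L\sph^d)$. By (\ref{powersofspheres}) and Lemma~\ref{splitting}, the summand coming from $\PP^m$ is
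\begin{equation}\label{weights}
\Theta(d)_m\simeq\bigoplus_{|Y|=m}\big(\sph^{d\cdot\R[Y/G]}\big)_{hW_Y}.
\end{equation}
Let $N(d)=\bigoplus_X\Sigma^d\Sigma^\infty_+BW_X$ be the sum of the terms of $\Theta(d)$ indexed by transitive $G$-sets.

\begin{prop}\label{free}
The map $g(d)\colon\Sym\, N(d)\to\Theta(d)$ from the free $\E_\infty$-ring on $N(d)$ is an equivalence for all $d\in\Z$.
\end{prop}

The proof is a stabilisation argument, in the spirit of Basterra--Mandell \cite{bm}.

\begin{proof}
On the point-set level $(\PP^mM)_{m\geq0}$ is a graded commutative monoid, naturally in $M$. So $M\mapsto\Phi^G\PP(LM)$ lifts to a functor from spectra to $\E_\infty$-rings graded by a \emph{weight} $m\geq0$, with $\sph$ in weight zero, and $g(d)$ is a graded map. This functor preserves colimits: $L$, $\PP$, $u$ and $\Phi^G$ do, and forgetting the grading is conservative and preserves colimits. In particular $\Theta(d+1)\simeq\sph\otimes_{\Theta(d)}\sph$.

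For $m\geq1$, the resulting map $\Sigma\Theta(d)_m\to\Theta(d+1)_m$ comes from the assembly map $S^1\wedge\PP^mM\to\PP^m(S^1\wedge M)$. Under (\ref{powersofspheres}) this is induced by the diagonal $S^1\to S^{\R^m}$. By naturality in Lemma~\ref{splitting}, it respects the decomposition (\ref{weights}) and restricts to an equivalence $\Sigma N(d)\simeq N(d+1)$. Since also $\sph\otimes_{\Sym N(d)}\sph\simeq\Sym\,\Sigma N(d)$, the bar construction takes $g(d)$ to $g(d+1)$.

We show by induction on $m$ that $g(d)$ is an equivalence in weight $m$ for all $d$. The case $m=0$ is clear. The bar construction of a graded ring with augmentation ideal $I$ has a filtration with quotients $\Sigma^jI^{\otimes j}$. In weight $m$, the quotients with $j\geq2$ involve only weights less than $m$. The inductive hypothesis thus gives
\[\cofib\,g(d+1)_m\simeq\Sigma\,\cofib\,g(d)_m.\]
If $d\geq0$, then the source and target of $g(d)_m$ are each the sum of $N(d)_m$ and a $2d$-connective spectrum, and $g(d)_m$ restricts to the inclusion on $N(d)_m$. Its cofibre is then $2d$-connective. For arbitrary $d$, it follows that $\cofib\,g(d)_m\simeq\Sigma^{-k}\cofib\,g(d+k)_m$ is $(2d+k)$-connective for all large $k$, and so it vanishes.
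\end{proof}

Let $D$ be the value on $S$ of the left adjoint of $u\colon\ucom_R\to\calg_R^\gl$, and $j\colon S\to D$ the unit. For $B\in\ucom_R$, Proposition~\ref{einfty} gives
\begin{equation}\label{mapsfromd}
\Map_{\ucom_R}(D,B)\simeq\Hom_{R_\ev}(S_\ev,\pi_\ev^eB).
\end{equation}
Write $\tau=P_D\circ j\colon S_\ev\to\exp(D)$ for the topological powers of elements of $S_\ev$.

\begin{cor}\label{geometricd}
Let $E$ be an $\E_\infty$-$\Phi^GR$-algebra, and regard $\pi_\ev(E^{BW_X})$ as an $R_\ev$-algebra through $\varphi_X\circ P_R$. Then $h\mapsto(h\circ\varphi_X\circ\tau)_X$ is an equivalence
\[\Map_{\calg_{\Phi^GR}}(\Phi^GD,E)\simeq\prod_X\Hom_{R_\ev}\big(S_\ev,\pi_\ev(E^{BW_X})\big).\]
\end{cor}

\begin{proof}
By Theorem~\ref{bimonadic}, the functor $\Phi^Gu\colon\ucom\to\calg$ has a right adjoint $\Gamma$. Let $c\colon\Phi^G\Gamma E\to E$ be the counit, and consider the ring homomorphism
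\[(c\circ\varphi_X\circ P_{\Gamma E})_X\colon\pi_\ev^e\Gamma E\longrightarrow\prod_X\pi_\ev(E^{BW_X}).\]
A class $y\in\pi_{2n}^e\Gamma E$ is a homotopy class of maps $\PP(L\sph^{2n})\to\Gamma E$, or equivalently of $\E_\infty$-maps $\Theta(2n)\to E$. The restriction of the latter to the summand of $N(2n)$ indexed by $X$ is $c\varphi_XP^{|X|}(y)$. So the homomorphism is bijective by Proposition~\ref{free}. Now apply (\ref{mapsfromd}) with $B=\Gamma E$, which is an $R$-algebra by adjunction.
\end{proof}


\section{Killing idempotents}\label{sectionidempotents}

An equivariant idempotent can be killed in $\calg^\gl$ or in $\ucom$. The two results agree as soon as the first construction also kills its powers.

\begin{prop}\label{idempotents}
Let $D$ be any ultra-commutative ring spectrum, and let $z_i\in\pi_0^{K_i}D$ be a family of idempotents, with each $K_i$ finite.
\begin{enumerate}
\item There is a map $q\colon D\to Q$ in $\calg^\gl$ such that, for $B\in\calg_D^\gl$, the space $\Map_D(Q,B)$ is contractible if all $z_i$ vanish in $B$, and empty otherwise. There is a map $D\to D'$ with the same universal property in $\ucom$.
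\item If $q(P^k(z_i))=0$ for all $i$ and all $k\geq1$, then $Q\to uD'$ is an equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
The $D$-module $F_i=D\otimes\ell_{K_i}\sph$ is free on its tautological class $x_i$. Let $\zeta_i$ be the endomorphism with $\zeta_i(x_i)=z_ix_i$, and let $M_i$ be its mapping telescope. The spectrum of $D$-module maps from $M_i$ to a module $N$ has homotopy $z_i\cdot\pi_\ast^{K_i}N$. So the classes $z_i$ define a map $z$ from $M=\bigoplus_iM_i$ to $D$. Let $\Sym_D$ and $\PP_D$ be the free functors from $D$-modules to $\calg_D^\gl$ and $\ucom_D$. Define
\[Q=D\otimes_{\Sym_DM}D,\qquad D'=D\otimes_{\PP_DM}D,\]
as the pushouts along the maps induced by $z$ and by $0$. In either category, a $D$-algebra map from the pushout to $B$ is a null-homotopy of $M\to D\to B$. If all $z_i$ vanish in $B$, then the spectrum of maps from $M$ to $B$ is zero. If not, then this composite is essential. This proves part 1.

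By (\ref{powersofspheres}), the $D$-module $\PP_DF_i=\bigoplus_{k\geq0}D\otimes\ell_{\Sigma_k\wr K_i}\sph$ is free on the classes $P^k(x_i)$. By (P1), the map $\PP_D\zeta_i$ sends $P^k(x_i)$ to $P^k(z_i)P^k(x_i)$. Under the hypothesis of part 2, $Q\otimes_D\PP_D\zeta_i$ is therefore the projection onto the summand $k=0$. Passing to telescopes shows that the unit $Q\to Q\otimes_D\PP_DM_i$ is an equivalence. As $u$ preserves colimits, the same holds for $\PP_DM$, and then for $D'$. On the other hand, the $z_i$ vanish in $D'$, so $uD'\to Q\otimes_DuD'$ is an equivalence by the universal property of $Q$.
\end{proof}


\section{Realising algebra with ultra-commutative ring spectra}\label{sectionmain}

We can now realise every power structure. It will be useful to assume slightly less than Definition~\ref{powerstructure} asks.

\begin{theorem}\label{main}
Let $P\colon S_\ev\to\exp(S)$ be a ring homomorphism extending $P_R$, with $P^1=\mathrm{id}$. Suppose that (\ref{plethysm}) holds for all $s$ in some set of homogeneous generators of the $R_\ev$-algebra $S_\ev$. Then there is an ultra-commutative $R$-algebra $S_P$ with $uS_P\simeq S$ whose total power operation is $P$. For every $B\in\ucom_R$, the functor $\pi_\ast^e$ identifies $\Map_{\ucom_R}(S_P,B)$ with the set of $R_\ast$-algebra maps $S_\ast\to\pi_\ast^eB$ which commute with the power operations.
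\end{theorem}

\begin{proof}
Let $D$, $j$ and $\tau$ be as in \S\ref{sectiongeometric}, and put $\tau'=\exp(j)\circ P$. The ring homomorphisms $\tau,\tau'\colon S_\ev\to\exp(D)$ agree on $R_\ev$, so they define a homomorphism
\[S_\ev\otimes_{R_\ev}S_\ev\longrightarrow\exp(D).\]
Let $z^i\in\exp(D)_0$ be the images of the idempotents of Lemma~\ref{separable}. Then:
\begin{equation}\label{criterion}
\text{a ring map out of $\exp(D)$ equalises $\tau$ and $\tau'$ if and only if it kills all $z^i$.}
\end{equation}
Products in $\exp(D)$ are termwise, so each $z_m^i\in\pi_0^{\Sigma_m}D$ is idempotent. Let $q\colon D\to Q$ and $D\to D'$ be given by Proposition~\ref{idempotents} for the family of all $z_m^i$ with $m\geq1$.

\medskip\noindent
\emph{Step 1: the map $qj\colon S\to Q$ is an equivalence.} Fix a compact Lie group $G$ and an $\E_\infty$-$\Phi^GR$-algebra $E$. It suffices to show that $\Phi^GS$ and $\Phi^GQ$ have the same space of $\Phi^GR$-algebra maps to $E$.

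Let $\rho$ be the right adjoint of $\Phi^G\colon\Sp^\gl\to\Sp$. It is lax symmetric monoidal, and Lemma~\ref{splitting} gives
\[\pi_\ast^e\rho E\cong\pi_\ast E,\qquad\pi_0^{\Sigma_m}\rho E\cong\prod_{|Y|=m}\pi_0(E^{BW_Y}).\]
By Proposition~\ref{einfty}(2), the space of maps $f\colon\Phi^GS\to E$ is therefore identified with $\Hom_{R_\ev}(S_\ev,\pi_\ev E)$ by $f\mapsto f\varphi_{\mathrm{pt}}P$. Here $\mathrm{pt}$ is the one-point $G$-set, and we use that $P^1=\mathrm{id}$.

By the universal property of $Q$, the space of maps $\Phi^GQ\to E$ consists of those $h\colon\Phi^GD\to E$ with $h\varphi_Y(z_{|Y|}^i)=0$ for all $i$ and all nonempty finite $G$-sets $Y$. An idempotent of $\pi_0(E^{BW_Y})$ is zero as soon as it vanishes at the base point, since its complement is then a unit. As $z^i$ is an exponential sequence, the value of $h\varphi_Y(z^i_{|Y|})$ at the base point is the product of the corresponding values for the orbits of $Y$. So the condition need only be imposed for transitive $G$-sets $X$. By (\ref{criterion}) it then reads
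\begin{equation}\label{locus}
h\varphi_X\tau=h\varphi_X\tau'=f\varphi_XP\quad\text{for all }X,\qquad\text{where }f=h\circ\Phi^Gj.
\end{equation}
By Corollary~\ref{geometricd}, the maps $h$ form a discrete space, and a solution of (\ref{locus}) is determined by $f$. Conversely, given any $f$, the homomorphisms $f\varphi_XP$ are $R_\ev$-algebra maps because $P$ extends $P_R$. So there is an $h$ with $h\varphi_X\tau=f\varphi_XP$ for all $X$. Taking $X=\mathrm{pt}$ shows that $h\circ\Phi^Gj=f$, and hence $h$ solves (\ref{locus}). This completes Step 1.

From now on we identify $Q$ with $S$, so that $q\colon D\to S$ is a retraction of $j$. By (\ref{criterion}), we have $\exp(q)\circ\tau=\exp(q)\circ\tau'=P$.

\medskip\noindent
\emph{Step 2: $q(P^k(z^i_m))=0$ for all $k,m\geq1$.} For each finite group $K$, consider the ring homomorphism
\[\theta=\exp(q)\circ P_D\colon\pi_\star^KD\longrightarrow\exp(S;K).\]
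Its kernel $J(K)$ is spanned by the homogeneous $y$ with $q(P^k(y))=0$ for all $k\geq1$. By (P3), the ideals $J(K)$ are closed under restrictions and transfers, so $\epi_\star D/J$ is a graded Green functor.

The composite $\theta\circ j$ is the map (\ref{extension}), since the two agree on $\pi_\star^KR$ and, by (P3), on $S_\ev$. Let $s$ be one of the given generators. The $k$th term of $\theta(\tau'(s)_m)$ is then $P^k(P^m(s))$. By (P4), the $k$th term of $\theta(\tau(s)_m)$ is
\[q\big(P^kP^m(js)\big)=\Psi^\ast q\big(P^{km}(js)\big)=\Psi^\ast P^{km}(s).\]
These agree by (\ref{plethysm}), so $\tau(s)_m-\tau'(s)_m$ lies in $J(\Sigma_m)$. Thus $\tau$ and $\tau'$ induce ring homomorphisms $S_\ev\to\exp(\epi_\star D/J)$ which agree on $R_\ev$ and on the generators, and hence everywhere. By (\ref{criterion}) each $z^i$ maps to zero there. This says that $z_m^i\in J(\Sigma_m)$ for $m\geq1$, as claimed.

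\medskip\noindent
\emph{Step 3: conclusion.} Put $S_P=D'$. By Steps 1 and 2 and Proposition~\ref{idempotents}(2), the map $S\to uS_P$ is an equivalence. By (\ref{mapsfromd}), a map $D\to B$ in $\ucom_R$ is the same as an algebra map $f\colon S_\ast\to\pi_\ast^eB$. It takes $\tau$ to $P_B\circ f$ and $\tau'$ to $\exp(f)\circ P$. By (\ref{criterion}) and the universal property of $D'$, it factors through $S_P$ exactly when these agree, and then uniquely. Taking $B=S_P$ shows that the total power operation of $S_P$ is $P$.
\end{proof}

\begin{cor}\label{classification}
The $\infty$-category of globally flat ultra-commutative $R$-algebras with ind-\'etale homotopy is equivalent to the ordinary category of ind-\'etale $R_\ast$-algebras with a power structure. The space of ultra-commutative $R$-algebra structures on $S$ is the set of power structures on $S_\ast$.
\end{cor}

\begin{proof}
Theorem~\ref{main} shows that $\pi_\ast^e$ is essentially surjective, and fully faithful on the objects $S_P$. Let $B$ be any globally flat realisation of $S_\ast$, with power structure $P$. The identity of $S_\ast$ lifts to a map $S_P\to B$, which is an equivalence by global flatness. This proves the first claim. By Proposition~\ref{einfty}, the functor $u$ corresponds to forgetting the power structure, and the second claim follows by taking fibres.
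\end{proof}

\begin{cor}\label{degreezero}
Suppose that $S_\ast=R_\ast\otimes_{R_0}S_0$, with $S_0$ ind-\'etale over $R_0$. Then the following are in natural bijection:
\begin{enumerate}
\item power structures on $S_\ast$;
\item ring homomorphisms $P\colon S_0\to\exp(S)_0$ extending $P_R$, with $P^1=\mathrm{id}$, which satisfy (\ref{plethysm});
\item global power functor structures \cite[Definition 5.1.6]{s} on the global Green functor $\epi_0S=\epi_0R\otimes_{R_0}S_0$ which extend that of $\epi_0R$.
\end{enumerate}
\end{cor}

\begin{proof}
A homomorphism as in 2 extends uniquely to an $R_\ev$-algebra map on $S_\ev$. Theorem~\ref{main} applies to this extension, with $S_0$ as the set of generators. So it is the total power operation of an ultra-commutative $R$-algebra, and it gives structures as in 1 and 3. Conversely, a structure as in 1 or 3 restricts to one as in 2. It is determined by this restriction, because $S_0$ generates $S_\ev$ over $R_\ev$ and $\pi_0^GS$ over $\pi_0^GR$.
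\end{proof}

As in \cite{st}, a \emph{$\G_\infty$-$R$-algebra} is an algebra over the monad induced by $\PP_R$ on the homotopy category of $R$-modules.

\begin{cor}\label{ginfty}
If the unit and multiplication of $S$ extend to a $\G_\infty$-$R$-algebra structure, then $S$ has an ultra-commutative $R$-algebra structure with the same power operations on $S_\ev$.
\end{cor}

\begin{proof}
Let $h\colon\PP_RS\to S$ be the structure map and $\iota\colon S\to\PP_RS$ the unit of the monad. The operations on $S$ are $P^m(y)=hP^m(\iota y)$. Both the monad multiplication $\mu$ and $\PP_R(h)$ are maps of ultra-commutative $R$-algebras, and $h\mu=h\PP_R(h)$. For $w\in\pi_\star^K\PP_RS$ this gives
\[hP^m(w)=h\mu P^m(\iota w)=hP^m(\iota hw)=P^m(hw),\]
and in the same way $h$ is multiplicative. So $h$ induces a surjection of graded Green functors under $\epi_\star R$ which commutes with the operations. The identities (P1)--(P4) descend along it, giving a power structure to which Theorem~\ref{main} applies.
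\end{proof}


\section{Examples}\label{sectionexamples}

We begin with localisations, where Theorem A recovers a criterion of the kind found by Hill--Hopkins \cite{hh}; compare \cite[Section 1]{s26}.

\begin{example}[Inverting an element]
Let $S_\ast=R_\ast[x^{-1}]$ with $x$ of even degree. The map $P_R$ has at most one extension to $S_\ev$. It has one exactly when each $P^m(x)$ is a unit in $(\pi_\star^{\Sigma_m}R)[x^{-1}]$, as products in $\exp(S)$ are termwise. Both sides of (\ref{plethysm}) are multiplicative in $s$, so the identity then passes from $x$ to $x^{-1}$. The space of ultra-commutative $R$-algebra structures on $S$ is thus contractible if all $P^m(x)$ become units, and empty otherwise.
\end{example}

Our main example is $R=\sph$. For finite $K$ we have $\pi_0^K\sph_A=\burn(K)\otimes A$, and the power operations of $\sph$ send a finite $K$-set $Z$ to $Z^m$; see \cite[Example 5.3.1]{s}.

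\begin{theorem}\label{sphere}
Let $A$ be an integral domain which is ind-\'etale over $\Z$. Ultra-commutative structures on $\sph_A$ are in bijection with families of commuting automorphisms $\sigma_T$ of $A$, one for each isomorphism class of finite simple groups $T$, such that
\[\sigma_{C_p}(s)\equiv s^p\pmod{pA}\qquad\text{for all primes $p$ and all $s\in A$.}\]
\end{theorem}

For a homomorphism $\gamma\colon G\to K$ of finite groups, the \emph{mark} $\mu_\gamma\colon\burn(K)\otimes A\to A$ is the $A$-linear extension of $Z\mapsto|Z^{\gamma(G)}|$. The marks of subgroups are jointly injective, as $A$ is torsion-free. The proof needs two integrality statements. The first is a form of Dress's congruences; see \cite[Section 1.3]{td}.

\begin{lemma}\label{dress}
A conjugation invariant function $f$ from the subgroups of $K$ to $A$ is the mark function of an element of $\burn(K)\otimes A$ if and only if
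\[\sum_{g\in H'/H}f(\langle H,g\rangle)\in|H'/H|\cdot A\]
whenever $H\trianglelefteq H'\leq K$ and $H'/H$ has prime power order.
\end{lemma}

\begin{proof}
For a $K$-set $Z$, the sum is $|H'/H|$ times the number of $H'/H$-orbits in $Z^H$. Conversely, let $H$ be maximal with $f(H)\neq0$. The congruences for the Sylow subgroups of $N_K(H)/H$ show that $|N_K(H)/H|$ divides $f(H)$. So subtracting a multiple of the marks of $K/H$ makes $f$ vanish at $H$, changing it only on subconjugates of $H$. Conclude by induction.
\end{proof}

\begin{lemma}\label{polya}
Let $\sigma$ be an endomorphism of $A$ lifting the Frobenius of $A/p$. Let a finite $p$-group $\Pi$ act on a finite set $Y$, and let $y\mapsto s_y\in A$ be constant on orbits. Then
\[\sum_{g\in\Pi}\ \prod_c\sigma^{v(c)}(s_c)\in|\Pi|\cdot A,\]
where $c$ runs over the cycles of $g$ on $Y$, $|c|=p^{v(c)}$, and $s_c=s_y$ for $y\in c$.
\end{lemma}

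\begin{proof}
It suffices to prove this in $A\otimes\Z_{(p)}$. A torsion-free ring with commuting Frobenius lifts at all primes is a $\lambda$-ring with these as its Adams operations, by Wilkerson \cite{w}. We take $\sigma$ at $p$ and the identity at the other primes.

Attach an infinite set of variables to each $\Pi$-orbit in $Y$. For a cycle $c$, let $t_c$ be the sum of the $|c|$th powers of the variables attached to the orbit containing $c$. By P\'olya's theorem, $|\Pi|^{-1}\sum_g\prod_ct_c$ is the generating function for $\Pi$-orbits of labellings of the points of $Y$ by their attached variables. It is therefore an integral polynomial in the elementary symmetric functions of these sets of variables. Substituting the elements $\lambda^i(s_y)$ for these functions turns $t_c$ into $\sigma^{v(c)}(s_c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sphere}]
By Corollaries~\ref{classification} and~\ref{degreezero}, we must classify the ring homomorphisms $P\colon A\to\exp(\sph_A)_0$ with $P^1=\mathrm{id}$ which satisfy (\ref{plethysm}). All groups in this proof are finite.

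For a $G$-set $Y$ classified by $\gamma\colon G\to\Sigma_m$, and $x\in\exp(\sph_A)_0$, put $\mu_Y(x)=\mu_\gamma(x_m)$. Then $\mu_Y$ is the product of the $\mu_X$ over the orbits $X$ of $Y$. The $\mu_X$ are jointly injective ring homomorphisms. So a ring homomorphism $P$ is determined by the endomorphisms $\psi_X=\mu_X\circ P$ of $A$, and $\psi_X$ depends only on the permutation group induced by $G$ on $X$. Every endomorphism of $A$ is an automorphism. Indeed, $A$ is algebraic over $\Z$, so an endomorphism is injective and permutes the roots in $A$ of each nonzero integral polynomial.

\medskip\noindent
\emph{Step 1: the identity (\ref{plethysm}) holds if and only if}
\begin{equation}\label{transitivity}
\psi_{G/H}\circ\psi_{H/H_1}=\psi_{G/H_1}\qquad\text{for all }H_1\leq H\leq G.
\end{equation}
Let $\gamma\colon G\to\Sigma_k\wr K$ be transitive on the $k$ letters. Let $H$ be the stabiliser of the first letter, and $\gamma_1\colon H\to K$ the projection to the first factor. Then
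\[\mu_\gamma(P^k(x))=\psi_{G/H}(\mu_{\gamma_1}(x))\qquad\text{for }x\in\burn(K)\otimes A.\]
Indeed, both sides are ring homomorphisms in $x$. They agree on $A$ by definition, and on $K$-sets $Z$ because $(Z^k)^G\cong Z^H$.

Now take $K=\Sigma_m$. The marks at $\gamma$ of the two sides of (\ref{plethysm}) are $\prod\psi_{G/H}\psi_{H/H_1}(s)$ and $\prod\psi_{G/H_1}(s)$, with products over the $H$-orbits $H/H_1$ on the $m$ letters. If $\gamma$ is not transitive on the $k$ letters, both marks are products of such expressions, one for each orbit. So (\ref{transitivity}) implies (\ref{plethysm}). For the converse, take $\gamma$ to be the action of $G$ on $G/H_1$, partitioned into the fibres over $G/H$.

\medskip\noindent
\emph{Step 2: from $P$ to $(\sigma_T)$.} Assume (\ref{transitivity}), and put $\chi(G)=\psi_{G/e}$. Then
\begin{equation}\label{chi}
\psi_{G/H}=\chi(G)\chi(H)^{-1}.
\end{equation}
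For $H$ normal in $G$ this gives $\chi(G)=\chi(G/H)\chi(H)$. Applying this to both factors of a product of groups shows that the automorphisms $\chi(G)$ commute. Hence $\chi(G)$ is the product of the $\sigma_T=\chi(T)$ over the composition factors $T$ of $G$, and $P$ is determined by the $\sigma_T$. The two marks of an element of $\burn(C_p)\otimes A$ are congruent modulo $p$. For the restriction of $P^p(s)$, they are $s^p$ and $\sigma_{C_p}(s)$.

\medskip\noindent
\emph{Step 3: from $(\sigma_T)$ to $P$.} Given a family as in the statement, define $\chi(G)$ as the product over the composition factors of $G$, and define $\psi_{G/H}$ by (\ref{chi}). This depends only on the induced permutation group and satisfies (\ref{transitivity}). Fix $s\in A$. For $H\leq\Sigma_m$, let $f(H)$ be the product of the $\psi_X(s)$ over the $H$-orbits $X$ in $\{1,\ldots,m\}$. We check the congruences of Lemma~\ref{dress}.

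Let $H\trianglelefteq H'\leq\Sigma_m$ with $\Pi=H'/H$ a $p$-group, and write $\sigma=\sigma_{C_p}$. Let $Y$ be the $\Pi$-set of $H$-orbits, and put $s_y=\psi_y(s)$. This is constant on $\Pi$-orbits, by conjugation. Let $H\leq H''\leq H'$, and let $X$ be an $H''$-orbit made up of $p^v$ orbits of $H$, one of which is $y$. For a point $i\in y$, the quotients $H''/H$ and $H''_i/H_i$ are $p$-groups, and the ratio of their orders is $p^v$. So (\ref{chi}) gives $\psi_X=\sigma^v\psi_y$. It follows that
\[f(\langle H,g\rangle)=\prod_c\sigma^{v(c)}(s_c),\]
where $c$ runs over the cycles of $g\in\Pi$ on $Y$. Lemma~\ref{polya} now gives the required congruence.

Thus $f$ is the mark function of a unique element $P^m(s)\in\burn(\Sigma_m)\otimes A$. Comparing marks shows that $P(s)=(P^m(s))_m$ is an exponential sequence with $P^1(s)=s$ and $\mu_XP=\psi_X$. So $P$ is a ring homomorphism, and it satisfies (\ref{plethysm}) by Step 1.
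\end{proof}

\begin{cor}\label{numberfields}
Let $F$ be a number field, $N\geq1$ a multiple of its discriminant, and $A=\mathcal{O}_F[1/N]$. Then $\sph_A$ has an ultra-commutative structure if and only if $F/\Q$ is an abelian Galois extension. In that case the structures form the set $\prod_T\Gal(F/\Q)$, where $T$ runs over the nonabelian finite simple groups and the groups $C_p$ with $p\mid N$. Distinct structures give inequivalent ultra-commutative ring spectra.
\end{cor}

\begin{proof}
Suppose that $A$ has a Frobenius lift $\sigma_p$ for each $p\nmid N$. Let $F'$ be the Galois closure of $F$, and $\mathfrak{p}$ a prime of $F'$ above $p\nmid N$. For an embedding $\iota\colon F\to F'$, the embeddings $\iota\circ\sigma_p$ and $\mathrm{Frob}_{\mathfrak{p}}\circ\iota$ agree on $\mathcal{O}_F$ modulo $\mathfrak{p}$. They are equal, as $p$ is unramified. The group $\Gal(F'/\Q)$ acts faithfully on the set of embeddings, and the action commutes with precomposition by $\sigma_p$. So $\mathrm{Frob}_{\mathfrak{p}}$ is central. By Chebotarev's theorem every element is central, and $F/\Q$ is abelian.

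Conversely, if $F/\Q$ is abelian, then the Artin symbol is the unique Frobenius lift at $p\nmid N$. The congruence is empty for $p\mid N$, and all automorphisms commute, so Theorem~\ref{sphere} gives the stated set. By Corollary~\ref{classification}, an equivalence between two of these ring spectra is an element of $\Gal(F/\Q)$ conjugating one family $(\sigma_T)$ into the other. The families are then equal.
\end{proof}

\begin{example}[Roots of unity]
The global Gaussian sphere $\sph[1/2,i]$ of \cite[Section 8]{d} has a unique $\E_\infty$-global structure. It has one ultra-commutative structure for each set of isomorphism classes of finite simple groups of even order, namely the set of those $T$ for which $\sigma_T$ is complex conjugation. (Nonabelian finite simple groups have even order, by the Feit--Thompson theorem.) More generally, let $A=\Z[1/n,\zeta_n]$ and let $R$ be any ultra-commutative ring spectrum. By Corollary~\ref{numberfields} and base change, $R\otimes\sph_A$ is a globally flat ultra-commutative $R$-algebra realising $R_\ast\otimes A$.
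\end{example}

\begin{example}[Rationality is not enough]\label{counterexample}
Use Theorem~\ref{sphere} to make $R=\sph_{\Q(\sqrt2)}$ ultra-commutative, with $\sigma_{C_2}(\sqrt2)=-\sqrt2$ and all other $\sigma_T$ trivial. Then $R_\ast=\Q(\sqrt2)$, and $S_\ast=\Q(\sqrt[4]{2})$ is rational, \'etale and free over $R_\ast$. A power structure on $S_\ast$ would give an endomorphism $\psi_{C_2/e}$ of $\Q(\sqrt[4]2)$ sending $\sqrt2$ to $-\sqrt2$. This is impossible in a real field, as $\sqrt2$ is a square. By Corollary~\ref{ginfty}, $S$ has no $\G_\infty$-$R$-algebra structure extending its multiplication. The argument for the rational assertion in the arXiv version of \cite[Section 7]{d} applies a universal coefficient formula for globally flat modules to the symmetric powers $\PP_R^mS$, which need not be globally flat.
\end{example}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

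\bibitem{br} A.~Baker and B.~Richter, \emph{Realizability of algebraic Galois extensions by strictly commutative ring spectra}, Trans. Amer. Math. Soc. 359 (2007), 827--857.

\bibitem{bdl} W.~Balderrama, J.~M.~Davies and S.~Linskens, \emph{An algebraic model for rational ultracommutative rings}, arXiv:2605.06515.

\bibitem{bm} M.~Basterra and M.~A.~Mandell, \emph{Homology and cohomology of $E_\infty$ ring spectra}, Math. Z. 249 (2005), 903--944.

\bibitem{bds} J.~Borger and B.~de Smit, \emph{Galois theory and integral models of $\Lambda$-rings}, Bull. Lond. Math. Soc. 40 (2008), 439--446.

\bibitem{d} J.~M.~Davies, \emph{Realising $\pi_\ast^eR$-algebras by global ring spectra}, arXiv preprint, first posted April 2019.

\bibitem{td} T.~tom Dieck, \emph{Transformation groups and representation theory}, Lecture Notes in Math. 766, Springer, 1979.

\bibitem{hp} L.~Hesselholt and P.~Pstr\c{a}gowski, \emph{Dirac geometry I: Commutative algebra}, arXiv:2207.09256.

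\bibitem{hh} M.~A.~Hill and M.~J.~Hopkins, \emph{Equivariant multiplicative closure}, Contemp. Math. 620 (2014), 183--199.

\bibitem{li} X.~Li, \emph{A rigidity theorem for $\pi_\ast$-\'etale $\E_k$-algebras}, arXiv:2607.22680.

\bibitem{liang} J.~Liang, \emph{Higher algebra in $t$-structured tensor triangulated $\infty$-categories}, arXiv:2603.27786.

\bibitem{lnp} S.~Linskens, D.~Nardin and L.~Pol, \emph{Global homotopy theory via partially lax limits}, Geom. Topol. 29 (2025).

\bibitem{ha} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{npr} N.~Naumann, L.~Pol and M.~Ramzi, \emph{Separable commutative algebras in equivariant homotopy theory}, arXiv:2411.06845.

\bibitem{s} S.~Schwede, \emph{Global homotopy theory}, New Math. Monogr. 34, Cambridge University Press, 2018.

\bibitem{s26} S.~Schwede, \emph{Equivariant $K$-theory as a global localization}, arXiv:2610.21675.

\bibitem{st} M.~Stahlhauer, \emph{$G_\infty$-ring spectra and Moore spectra for $\beta$-rings}, arXiv:2007.14304.

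\bibitem{w} C.~Wilkerson, \emph{Lambda-rings, binomial domains, and vector bundles over $\mathbf{CP}(\infty)$}, Comm. Algebra 10 (1982), 311--328.

\end{thebibliography}

\end{document}
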